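# A short proof, and a sharp correction, of the Bahadur representation for adaptive Huber regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou, Bose, Fan and Liu stated a sub-Gaussian deviation bound and a nonasymptotic Bahadur representation for Huber regression with finite-variance noise. We prove both at once from convexity, Markov's inequality and one fixed net of the sphere. The required sample size is linear in the dimension. The original statement omits an integrability condition on the variance function that its proof uses, and we show that it is false without one. With that condition, we obtain the stated bounds in full. Without it, we obtain them with an extra factor of order at most $\sqrt{\log n}/\log\log n$, and we show that this factor is necessary in both bounds.

## 1. Introduction

### 1.1 The setting

We observe $n$ independent copies of $(X,Y)\in\mathbb R^d\times\mathbb R$, where $d\ge1$ and
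$$Y=\langle Z,\theta^*\rangle+\nu,\qquad Z=(1,X^\top)^\top,\qquad \nu=\sigma(X)\varepsilon .$$
Throughout we assume Condition 2.1 of Zhou, Bose, Fan and Liu [1]:

- $X$ is centered with positive definite covariance $\Sigma$, and $K_0=\|\Sigma^{-1/2}X\|_{\psi_2}<\infty$.
- $\varepsilon$ is independent of $X$, with mean $0$ and variance $1$.
- $\sigma(\cdot)$ is positive and $\mathbb E\sigma^2(X)<\infty$.

Here $\|U\|_{\psi_2}=\sup_{|u|=1,\,q\ge1}q^{-1/2}\|\langle u,U\rangle\|_{L^q}$, and $|\cdot|$ is the Euclidean norm.

Fix $w>0$ and $\tau_0\ge(\mathbb E\nu^2)^{1/2}$, and put
$$m=d+1+w,\qquad h=\sqrt{m/n},\qquad \tau=\tau_0/h .$$
The Huber loss $\ell$ is defined by $\ell(0)=0$ and $\ell'(t)=\psi(t)=\max(-\tau,\min(t,\tau))$. Write $P_n$ for the sample average, and let $\hat\theta$ be any minimizer of $P_n\ell(Y-\langle Z,\theta\rangle)$. With $S=\mathbb EZZ^\top$, define
$$z=S^{-1/2}Z,\qquad g_u=\langle u,z\rangle,\qquad \hat\delta=S^{1/2}(\hat\theta-\theta^*),\qquad \xi=P_n[\psi(\nu)z],$$
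and
$$D=\sup_{|u|=1}\mathbb E\nu^2g_u^2=\big\|S^{-1/2}\,\mathbb E[\sigma^2(X)ZZ^\top]\,S^{-1/2}\big\| .$$

The main theorem of [1] (Theorem 2.1 of the arXiv version) asserts that
$$\mathbb P\Big(|\hat\delta|>a_1\sqrt{\tfrac{d+w}{n}}\Big)\le7e^{-w},\qquad \mathbb P\Big(|\hat\delta-\xi|>a_2\tfrac{d+w}{n}\Big)\le8e^{-w}\tag{1}$$
whenever $n\ge a_3(d+w)^{3/2}$, with $a_1,a_2,a_3$ depending only on $\tau_0,K_0,D$.

**As printed, this assertion is false** (Theorem 3 below). When the proof in [1] estimates the moment generating function of $\xi$, it treats
$$\sup_{|u|=1}\mathbb E\big[\nu^2g_u^2\,e^{\sqrt2\,\tau_0|g_u|}\big]\tag{2}$$
as a constant determined by $\tau_0,K_0,D$. But (2) can be infinite under Condition 2.1, even when $D$ is finite. We therefore prove two versions: the bounds (1) under a condition weaker than finiteness of (2), and bounds with a necessary logarithmic factor under the printed hypotheses alone.

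### 1.2 Previous proofs

The proof in [1] has two stages. The first locates $\hat\theta$ using a localization lemma, a uniform lower bound on the Hessian, and Spokoiny's deviation inequality for quadratic forms [2]. The second linearizes the gradient using Spokoiny's chaining bound for vector-valued processes [3].

Sun, Zhou and Fan [4] and Chen and Zhou [5] reduced the sample size to $n\gtrsim d+w$. In particular, [5, Theorem 2.1] gives both bounds in (1) in that range when the conditional variance is constant. Later work on distributed and private versions [6, 7] assumes bounded conditional variance. The proofs of the Bahadur bound known to me all keep the two stages: local strong convexity, followed by an empirical process bound for the gradient.

### 1.3 Results

Put $K=4(1+K_0^2)^{1/2}$.

**Theorem 1.** *Suppose $h\le1/(100K^2)$. Choose $B$ in either of two ways.*

*(a) $B>0$ is any number such that $\mathbb E\,\nu^2(e^{|g_u|/B}-1)\le\tau_0^2$ for all unit vectors $u$.*

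*(b) $B=K\max(1,\sqrt D/\tau_0)\,\Lambda$, where $\Lambda=T/\log T$ and $T=\sqrt{8\log(1/h)}$.*

*If $h\le1/(12B)$, then with probability at least $1-4e^{-w}$ every minimizer satisfies*
$$|\hat\delta|\le12B\tau_0h\qquad\text{and}\qquad|\hat\delta-\xi|\le528K^2B\tau_0h^2 .$$

**Corollary 2.** *Each of the following holds whenever $n\ge a_3(d+w)$.*

1. *If $M=\sup_{|u|=1}\mathbb E\,\nu^2e^{\lambda|g_u|}$ is finite for some $\lambda>0$, then (1) holds with $a_1,a_2,a_3$ depending only on $\tau_0,K_0,\lambda,M$. This applies if (2) is finite, and also if $\mathbb E\sigma(X)^{2s}<\infty$ for some $s>1$. If $\sigma$ is constant, the constants depend only on $\tau_0,K_0$.*
2. *If only $D<\infty$ is assumed, then (1) holds with $a_1\Lambda,a_2\Lambda$ in place of $a_1,a_2$, where $a_1,a_2,a_3$ depend only on $\tau_0,K_0,D$.*

Both parts require only two moments of $\varepsilon$. The normal approximation and multiple testing results of [1] assume at least three moments of $\nu$. Since $\mathbb E\sigma^3(X)\le\mathbb E|\nu|^3$, part 1 supplies (1) in all those applications.

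**Theorem 3.** *There are a fixed model satisfying Condition 2.1 with $d=1$, $\tau_0=1$ and $D<1$, a constant $c>0$, and a sequence $w=w_n\sim3\log\log n$ such that*
$$e^{w}\,\mathbb P\big(|\hat\delta|\ge c\Lambda h\ \text{ and }\ |\hat\delta-\xi|\ge c\Lambda h^2\big)\longrightarrow\infty .$$
*Here $\Lambda\asymp\sqrt{\log n}/\log\log n\to\infty$. Thus both inequalities in (1) fail for every choice of constants, and neither factor $\Lambda$ in Corollary 2 can be replaced by a function of $h$ of smaller order.*

### 1.4 What is new

The simplification rests on one observation: *the error made in replacing the Huber objective by a quadratic is itself a convex function.* Its gradient on a ball is therefore controlled by its values in finitely many directions. One estimate then both locates and linearizes the estimator. No separate strong convexity lemma, chaining, symmetrization or contraction is needed, and the proof of Theorem 1 quotes no concentration theorem.

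To my knowledge, this argument, case (b) of Theorem 1, and Theorem 3 are new. The linear sample size is already known under the stronger variance assumptions described above.

The ingredients are classical. Using convexity to turn pointwise control into uniform control is the method of Pollard [8] and Hjort and Pollard [9]. Their comparison of objective values would lose a square root here and give a remainder of order $h^{3/2}$. Convexity of the error is what gives $h^2$. The net estimates are standard [10]. Handling bias and fluctuation in one exponential moment follows Catoni [11]. Kuchibhotla [12] gives deterministic reductions of a similar kind for smooth losses.

## 2. Proof of Theorem 1

We use only the following properties of the model, valid for every unit vector $u$:
$$\mathbb Eg_u^2=1,\qquad \mathbb Ee^{g_u^2/K^2}\le2,\qquad \mathbb E\nu g_u=0,\qquad \mathbb E\nu^2\le\tau_0^2 .$$
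For the second, note that $z=(1,\Sigma^{-1/2}X)$ gives $\|g_u\|_{L^q}\le K\sqrt q/4$. The $k$th term of the exponential series therefore has mean at most $(e/8)^k$. The second property also implies $\mathbb Eg_u^4\le2K^4$.

### Tools

Let $N$ be a maximal $\frac14$-separated subset of the unit sphere of $\mathbb R^{d+1}$. Comparing volumes gives $|N|\le9^{d+1}$. Every unit vector is within $\frac14$ of $N$. Approximating a maximizing unit vector shows that, for every vector $v$ and symmetric matrix $R$,
$$\max_{u\in N}\langle u,v\rangle\ge\tfrac34|v|,\qquad \max_{u\in N}|u^\top Ru|\ge\tfrac12\|R\|.\tag{3}$$

Let $V_u$, $u\in N$, be functions of one observation. Then
$$\max_{u\in N}\mathbb Ee^{V_u}\le e^{h^2}\quad\Longrightarrow\quad\mathbb P\Big(\max_{u\in N}P_nV_u>4h^2\Big)\le9^{d+1}e^{-3m}\le e^{-w}.\tag{4}$$
This is Markov's inequality for $e^{nP_nV_u}$ and a union bound, since $nh^2=m$.

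Finally, put $\phi(x)=e^{|x|}-1-|x|$. Comparing power series gives
$$e^{ax}\le1+ax+a^2\phi(x)\qquad(|a|\le1,\ x\in\mathbb R).\tag{5}$$

### Step 1. Quadratic averages

Suppose $|W|\le g_u^2$. Then $\mathbb E\phi(W/K^2)\le1$, so (5) with $a=h$ gives
$$\mathbb Ee^{hW/K^2}\le\exp(h\,\mathbb EW/K^2+h^2).$$
Thus (4) applies to $V_u=h(W-\mathbb EW)/K^2$ and yields $P_nW\le\mathbb EW+4K^2h$. Use this for the three families
$$g_u^2,\qquad -g_u^2,\qquad W_u=g_u^2\,\mathbf 1\{|\nu|+2\tau_0|g_u|>\tau\}.$$
By Cauchy–Schwarz,
$$\mathbb EW_u\le\tau^{-1}\mathbb E\big[g_u^2(|\nu|+2\tau_0|g_u|)\big]\le\tau^{-1}\cdot\sqrt2K^2\cdot3\tau_0\le5K^2h .$$
Put $Q=P_nzz^\top$. Using (3), we conclude that with probability at least $1-3e^{-w}$,
$$\|Q-I\|\le8K^2h,\qquad \max_{u\in N}P_nW_u\le9K^2h.\tag{6}$$

### Step 2. The score

Put $y=\nu/\tau$, $a=\psi(\nu)/\tau$ and $x=g_u/B$. Then $|a|\le\min(1,|y|)$, $|a-y|\le y^2$ and $\mathbb Eyx=0$. So (5) gives
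$$\mathbb Ee^{ax}\le1+\mathbb E\big[y^2|x|+a^2\phi(x)\big].\tag{7}$$
In case (a), the last expectation is at most $\mathbb Ey^2(e^{|x|}-1)\le h^2$. The same bound $h^2$ holds in case (b), as we check after Step 4. Apply (4) with $V_u=ax$, and then (3). With probability at least $1-e^{-w}$,
$$|\xi|\le\tfrac43\cdot4B\tau h^2\le6B\tau_0h\le\tau_0/2.\tag{8}$$

Steps 3 and 4 are deterministic. They assume (6) and (8), which hold together with probability at least $1-4e^{-w}$.

### Step 3. The error of the quadratic approximation is convex

Define
$$\rho_\nu(t)=\ell(\nu)-t\psi(\nu)+\tfrac12t^2-\ell(\nu-t).$$
Then $\rho_\nu(0)=0$ and $\rho_\nu'(t)=\int_0^t\mathbf 1\{|\nu-s|>\tau\}\,ds$. Hence $\rho_\nu$ is convex, and
$$0\le\rho_\nu(t)\le\tfrac12t^2\,\mathbf 1\{|\nu|+|t|>\tau\}.\tag{9}$$
The vector $\hat\delta$ minimizes the convex function
$$F(\delta)=P_n\ell(\nu-\langle z,\delta\rangle)=F(0)-\langle\xi,\delta\rangle+\tfrac12\delta^\top Q\delta-G(\delta),$$
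where $G(\delta)=P_n\rho_\nu(\langle z,\delta\rangle)$ is convex, nonnegative and differentiable.

Let $0<r=|\delta|\le\tau_0$ and $v=\nabla G(\delta)$. Choose $u\in N$ with $\langle u,v\rangle\ge\frac34|v|$. By convexity of $G$ and (9),
$$\tfrac12r|v|\ \le\ \langle v,\,2ru-\delta\rangle\ \le\ G(2ru)-G(\delta)\ \le\ 2r^2P_nW_u .$$
So (6) gives $|\nabla G(\delta)|\le36K^2h|\delta|$, and this also holds at $\delta=0$. Since $\nabla F(\delta)=Q\delta-\xi-\nabla G(\delta)$, we obtain
$$|\nabla F(\delta)-(\delta-\xi)|\le\eta|\delta|\quad\text{for all }|\delta|\le\tau_0,\qquad \eta:=44K^2h<\tfrac12.\tag{10}$$

### Step 4. Conclusion

On the sphere $|\delta|=\tau_0$, (8) and (10) give
$$\langle\nabla F(\delta),\delta\rangle\ge\tau_0^2\big(1-\tfrac12-\eta\big)>0 .$$
By convexity, $F$ increases strictly along each ray beyond this sphere. So minimizers exist, and all of them lie in the ball. At a minimizer $\nabla F(\hat\delta)=0$, and (10) becomes $|\hat\delta-\xi|\le\eta|\hat\delta|$. Therefore
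$$|\hat\delta|\le2|\xi|\le12B\tau_0h,\qquad|\hat\delta-\xi|\le44K^2h\cdot12B\tau_0h .$$
This completes the proof in case (a).

### The expectation in (7) in case (b)

Here $B\ge K\Lambda\ge K$ and $T>2$. Also $\mathbb Ey^2\le h^2$ and $\mathbb Ey^2x^2\le D/(\tau B)^2\le h^2/\Lambda^2$. There are three contributions.

- By Cauchy–Schwarz, $\mathbb Ey^2|x|\le h^2/\Lambda\le h^2/e$.
- Where $|g_u|\le KT$, we have $|x|\le\log T$, so $a^2\phi(x)\le\frac12y^2x^2T$. This contributes at most $h^2(\log T)^2/(2T)\le2h^2/e^2$.
- Where $s=|g_u|/K>T$, we have $a^2\phi(x)\le e^s\le e^{s^2-T^2/2}$. This contributes at most $2e^{-T^2/2}=2h^4$.

The total is at most $h^2(e^{-1}+2e^{-2}+2h^2)\le h^2$, as required. ∎

### Proof of Corollary 2

Note that $h^2\le2(d+w)/n$.

For part 1, take $B=\lambda^{-1}\max(1,M/\tau_0^2)$. This satisfies (a), because $e^{tx}-1\le te^x$ for $0\le t\le1$ and $x\ge0$. As $B$ does not depend on $n$ or $w$, Theorem 1 gives (1). The special cases follow from these observations.

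- If (2) is finite, take $\lambda=\sqrt2\tau_0$. Splitting at $|g_u|=1$ shows that $M$ is at most $e^\lambda\tau_0^2$ plus the quantity (2).
- We have $\mathbb Ee^{|g_u|/K}\le2e^{1/4}<3$. For $1<s\le\infty$ and $\lambda=(1-1/s)/K$, Hölder's inequality therefore gives $M\le3\|\sigma^2(X)\|_{L^s}$.
- If $\sigma$ is constant, the case $s=\infty$ shows that $B=3K$ is admissible.

For part 2, use (b). Since $h\Lambda\to0$ as $h\to0$, both restrictions on $h$ hold once $n/(d+w)$ exceeds a constant depending only on $\tau_0,K_0,D$. ∎

## 3. Proof of Theorem 3

This section is independent of the proof above. The idea is that one observation with a large covariate and a large error moves the score too far.

**The model.** Let $X\sim N(0,1)$, let $\varepsilon$ be an independent uniform random sign, and set
$$\sigma^2(x)=\frac{e^{x^2/2}}{(1+|x|)^4}.$$
Then $S=I$ and $z=(1,X)$. Direct integration gives
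$$\mathbb E[\sigma^2(X)zz^\top]=\tfrac13\sqrt{2/\pi}\;I .$$
So Condition 2.1 holds, $\mathbb E\nu^2=D<1/2$, and $\tau_0=1$ is admissible.

The function $\sigma$ is increasing on $[2,\infty)$. Define $L\ge2$ by $\sigma^2(L)=n$, and take $w=6\log L$. Then
$$L\sim\sqrt{2\log n},\qquad m\sim6\log L,\qquad \Lambda\asymp L/m .$$
Below, $n$ is sufficiently large and all implied constants are absolute.

**An event of probability much larger than $e^{-w}$.** The Gaussian tail formula gives
$$q:=\mathbb P(L<|X|\le2L)\asymp L^{-1}e^{-L^2/2}\asymp n^{-1}L^{-5}.$$
Let $A_i$ be the event that $L<|X_i|\le2L$ and that
$$\Big|\sum_{j\ne i}\psi(\nu_j)z_j\Big|\le L^{1/3}\sqrt n,\qquad\Big|\sum_{j\ne i}X_j\Big|\le L^{1/3}\sqrt n,\qquad\sum_{j\ne i}(X_j^2-1)\le-\sqrt{n\log L}.\tag{11}$$

In the first two sums, the terms are centered and have second moment at most $1$. By Chebyshev's inequality, each of these two conditions fails with probability at most $L^{-2/3}$.

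For the third condition we use the Berry–Esseen theorem: the distribution function of a standardized sum of $k$ independent copies of a variable with finite third moment is uniformly within $O(k^{-1/2})$ of the normal distribution function $\Phi$. The third condition therefore has probability
$$\Phi\Big(-\sqrt{\tfrac{n\log L}{2(n-1)}}\Big)+O(n^{-1/2})=L^{-1/4+o(1)} .$$

Hence (11) has probability at least $L^{-1/2}$, and it is independent of $X_i$. Also $\mathbb P(A_i\cap A_j)\le q^2$ for $i\ne j$. Bonferroni's inequality gives
$$\mathbb P\Big(\bigcup_iA_i\Big)\ge nqL^{-1/2}-(nq)^2\asymp L^{-11/2}.$$
Since $e^{w}=L^6$, we get $e^w\,\mathbb P(\bigcup_iA_i)\to\infty$. It remains to prove the two lower bounds on each $A_i$.

**The score and the design on $A_i$.** We have $|\nu_i|\ge\sqrt n\ge\tau=\sqrt{n/m}$, so
$$n\xi=\pm\sqrt{n/m}\,(1,X_i)+O(L^{1/3}\sqrt n).$$
Writing $u=(u_1,u_2)=\xi/|\xi|$, we obtain
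$$|\xi|\ge\frac{L}{2m}\,h,\qquad|u_1|=O(\sqrt m\,L^{-2/3})=o(1).\tag{12}$$
From (11) and $|X_i|\le2L$,
$$P_nX=O(L^{1/3}/\sqrt n),\qquad P_n(X^2-1)\le-(6^{-1/2}-o(1))\,h .$$
In particular $u_1P_nX=O(hL^{-1/3})$. With $Q=P_nzz^\top$, it follows that
$$u^\top Qu=1+2u_1u_2P_nX+u_2^2P_n(X^2-1)\le1-h/3.\tag{13}$$

**The estimator on $A_i$.** The function $\psi$ is nondecreasing and $1$-Lipschitz. So there are $c_j\in[0,1]$ with
$$\psi(\nu_j)-\psi(\nu_j-\langle z_j,\hat\delta\rangle)=c_j\langle z_j,\hat\delta\rangle .$$
The first-order condition for $\hat\delta$ then reads $\xi=H\hat\delta$, where $H=n^{-1}\sum_jc_jz_jz_j^\top$ satisfies $0\preceq H\preceq Q$. By Cauchy–Schwarz for the form $H$, and by (13),
$$|\xi|^2=(u^\top H\hat\delta)^2\le(u^\top Hu)(\hat\delta^\top H\hat\delta)\le(1-h/3)\,|\xi|\,\langle u,\hat\delta\rangle .$$
Thus $\langle u,\hat\delta\rangle\ge(1+h/3)|\xi|$. Together with (12), this gives
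$$|\hat\delta|\ge\frac{L}{2m}\,h,\qquad|\hat\delta-\xi|\ge\langle u,\hat\delta-\xi\rangle\ge\frac{L}{6m}\,h^2 .$$
Since $L/m\asymp\Lambda$, the limit in Theorem 3 follows. Finally, $n\ge a_3(d+w)^{3/2}$ holds eventually for every fixed $a_3$, so the example lies in the range claimed for (1). ∎
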